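\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalphabetic}{Theorem}
\renewcommand{\thetheoremalphabetic}{\Alph{theoremalphabetic}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Trop}{Trop}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\VV}{\mathbb V}
\newcommand{\Z}{\mathcal Z}
\newcommand{\T}{\mathcal T}
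\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\renewcommand{\k}{\kappa}
\newcommand{\term}[1]{\textbf{\emph{#1}}}

\title{Binomiality and unique cosets for vertically parametrized systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feliu and Henriksson determined when the generic zero sets of a vertically parametrized system are finite unions of cosets of a torus, and gave sufficient conditions for the coset to be unique. We give two rank conditions that are together necessary and sufficient for such a system to generate a binomial Laurent ideal. A binomial system of $s$ equations is solved by monomials in at most $2s$ irreducible polynomials in the parameters, and the exact number is read off from the Jacobian determinant. This lets us treat all parameter values. We characterize the vertical systems that are toric over $\CC^*$, show that this depends only on the exponents and a matroid, and determine which binomial systems are toric over $\RR_{>0}$. As an application, we prove that a reversible mass-action network is binomial if and only if it is a cascade of deficiency zero networks.
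\end{abstract}

\maketitle

\section{Introduction}

A family of polynomial equations becomes much easier to analyze once its solution sets are parametrized by monomials. In reaction network theory, such parametrizations come from complex balancing \cite{CDSS} and from binomial steady state ideals \cite{PDSC}. Binomiality is usually detected with Gr\"obner bases, or with linear algebra in special situations \cite{PDSC,CoKa,RRS}.

We study this problem for \term{vertically parametrized} (or \term{vertical}) systems
\[F=C(\k\circ x^M),\qquad C\in\CC^{s\times m}\text{ of rank }s\geq1,\quad M\in\ZZ^{n\times m},\]
with parameters $\k$ and variables $x$. Let $\GG\in\{\RR_{>0},\RR^*,\CC^*\}$, with $C$ real in the first two cases. We write $\VV_\GG(F_\k)$ for the set of zeros in $\GG^n$, and $\Z_\GG$ for the set of $\k\in\GG^m$ for which it is nonempty. The system is \term{nondegenerate over $\GG$} if $\ker(C)$ meets $\GG^m$ and $\rk(C\diag(w)M^\top)=s$ for some $w\in\ker(C)$.

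Let $\Lambda\subseteq\ZZ^n$ be generated by the differences $M_i-M_j$ with $i,j$ in the same connected component, or \term{block}, of the column matroid of $C$. Let the rows of $A\in\ZZ^{d\times n}$ be a basis of the lattice $\Lambda^\perp$. Feliu and Henriksson \cite[Thm.~A, \S\S4--5]{FH} proved that $\T_A^\GG=\{t^A:t\in\GG^d\}$ is the largest torus that preserves all zero sets. They also proved that the generic nonempty zero sets of a nondegenerate system are finite unions of $\T_A^\GG$-cosets if and only if $\rk(\Lambda)=s$. In their terminology, a nondegenerate system is \term{locally toric} over $\GG$ if the number of cosets is finite for all $\k\in\Z_\GG$, and \term{toric} if it is always one. When $\rk(\Lambda)=s$, they give sufficient conditions for these two properties.

Our aim is to find conditions that are also necessary. We call $F$ \term{binomial} if the ideal $\langle F\rangle\subseteq\CC(\k)[x^\pm]$ is generated by binomials. Every system that is toric over $\CC^*$ is binomial. Over $\RR_{>0}$, binomiality means that the generic nonempty zero sets are cosets $\alpha_\k\circ\T_A^{\RR_{>0}}$ where the entries of $\alpha_\k$ are roots of rational functions of $\k$; see Proposition~\ref{prop:reduction}.

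\begin{example}\label{ex:run}
Our running example is the following system, for an integer $N\geq1$:
\[F=\begin{bmatrix}
\k_1x_1^{N+1}+\k_2x_1^Nx_2-\k_3x_1^Nx_3\\
\k_2x_1^Nx_2+\k_4x_2-\k_6x_2x_3\\
-\k_3x_1^Nx_3+\k_5x_3+\k_6x_2x_3\end{bmatrix}.\]
Here $\Lambda=\ZZ^3$. With $P=\k_3\k_4+\k_2\k_5$, the only zero for generic $\k$ is
\[x_1=\frac{P}{\k_1\k_6},\qquad x_2=\frac{\k_3P^N-\k_5\k_1^N\k_6^N}{\k_1^N\k_6^{N+1}},\qquad x_3=\frac{\k_2P^N+\k_4\k_1^N\k_6^N}{\k_1^N\k_6^{N+1}}.\]
Thus $F$ is binomial, although its mixed volume grows with $N$ no matter which row operations are applied to $C$ (Example~\ref{ex:mv}).
\end{example}

Suppose that $\rk(\Lambda)=s$, and let the columns of $U$ be a basis of $\Lambda$. In the variables $y=x^U$, the system $F$ is equivalent to a square system $G=C(\k\circ y^B)$. Consider
\[J(w)=\det(C\diag(w)B^\top)\]
as a polynomial of degree $s$ on the vector space $\ker(C)$. Let $J_1,\dots,J_k$ be its distinct irreducible factors, and let $g$ be any polynomial on $\CC^m$ that restricts to $J_1\cdots J_k$. For a primitive $\nu\in\ZZ^s$, the substitution $y\mapsto t^\nu\circ y$ and row operations turn $C$ into a matrix $C_0^\nu+tC_1^\nu+\cdots$ with $\rk(C_0^\nu)=s$ (Definition~\ref{def:initial}). We call $\nu$ \term{essential} if $C_0^\nu\diag(w)B^\top$ has rank $s-1$ for some $w\in\ker(C_0^\nu)$. The set $\E$ of essential vectors is finite.

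\begin{theoremalphabetic}[Theorems~\ref{thm:criterion}, \ref{thm:formula}, \ref{thm:all} and~\ref{thm:complex}]\label{thmA}
Let $F$ be a vertical system that is nondegenerate over $\GG$.
\begin{enumerate}
\item[(i)] (Binomiality) $F$ is binomial if and only if $\rk(\Lambda)=s$ and
\begin{align}
&\rk\left(\begin{bmatrix}C\\ \nabla g(w)\end{bmatrix}\diag(w)B^\top\right)<s&&\text{for all $w\in\ker(C)$ with $J(w)=0$,}\label{eq:int}\\
&\max_{w\in\ker(C_0^\nu)}\rk\big[\,C_1^\nu w\mid C_0^\nu\diag(w)B^\top\,\big]=s&&\text{for all $\nu\in\E$.}\label{eq:bdry}
\end{align}
\item[(ii)] (Parametrization) If $F$ is binomial, then $\#\E=s+k\leq2s$. There are irreducible polynomials $R_\nu\in\CC[\k]$, for $\nu\in\E$, such that
\[\langle F_\k\rangle=\Big\langle x^{U_l}-\prod_{\nu\in\E}R_\nu(\k)^{\nu_l}:l\in[s]\Big\rangle\subseteq\CC[x^\pm]\]
whenever no $R_\nu(\k)$ vanishes. For all other $\k\in\GG^m$, the set $\VV_\GG(F_\k)$ is empty or has infinitely many cosets.
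\item[(iii)] (Toric systems over $\RR_{>0}$) If $F$ is binomial and $\GG=\RR_{>0}$, then $F$ is toric if and only if it is locally toric, if and only if $J$ has no zero in $\ker(C)\cap\RR^m_{>0}$.
\item[(iv)] (Toric systems over $\CC^*$) $F$ is toric over $\CC^*$ if and only if $\Lambda$ is saturated of rank $s$, condition \eqref{eq:bdry} holds, and $J$ agrees on $\ker(C)$ with a scalar multiple of a monomial in $w$. Whether this is the case depends only on $M$ and the column matroid of $C$.
\end{enumerate}
\end{theoremalphabetic}

Generic uniqueness of the complex coset can also be tested by computing a generic root count, for which there are tropical and mixed volume formulas \cite{HR,Est,KKS,Root,Checa}. Checa \cite{Checa} moreover describes the parameters that attain this count. For systems with independent coefficients, Esterov and Gusev \cite{EG} classified the case of root count one, but Example~\ref{ex:run} lies outside their classification. Part (i) involves no root count. Parts (ii)--(iv) give the structure of the solution and decide whether the exceptional zero sets are all empty, which is what being toric requires.

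We prove part (i) in Section~\ref{sec:criterion}, using the toric vector bundles of \cite{KKS,Checa} and the principle behind the focal criterion for congruences of order one \cite{DePoi}. Part (ii) is proved in Sections~\ref{sec:formula} and~\ref{sec:toric}. Its shape is that of the product formula of Pedersen and Sturmfels \cite{PS} and of Huh's theorem on rational maximum likelihood estimators \cite{Huh}. The main point is the link with the factors of $J$, from which we derive parts (iii) and (iv) in Section~\ref{sec:toric}.

In Section~\ref{sec:crn}, the equality $\#\E=s+k$ leads to a complete classification for reversible networks, which can be checked by linear algebra over $\ZZ$. The span of the reaction vectors is the direct sum of the spans $S_1,\dots,S_\theta$ of the blocks. Let $\pi_i$ be its projection onto $S_i$, and let $P_i$ be the set of complexes of the $i$th block, translated so that $0\in P_i$.

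\begin{theoremalphabetic}\label{thmB}
The steady state system of a reversible mass-action network is binomial if and only if
\begin{enumerate}
\item[(a)] every $P_i$ lies in the lattice generated by the reaction vectors,
\item[(b)] $\#\pi_i(P_i)=\dim(S_i)+1$ for all $i$, and
\item[(c)] the blocks can be ordered so that $\pi_j(P_i)=\{0\}$ whenever $j>i$.
\end{enumerate}
In particular, a reversible network with one block is binomial if and only if it has deficiency zero.
\end{theoremalphabetic}

Conditions (b) and (c) say that each block is a deficiency zero network whose rate constants are multiplied by monomials determined by the earlier blocks. Theorem~\ref{thmB} is thus a converse to the binomial description of deficiency zero networks in \cite{CDSS}.

Two questions are not settled here. A system can be toric over $\RR_{>0}$ without being binomial (Example~\ref{ex:independent}), and we do not characterize those systems. Also, \eqref{eq:bdry} involves the facets of a polytope, so we do not claim a polynomial-time test for general vertical systems.

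\subsection*{Notation and conventions}
We put $[m]=\{1,\dots,m\}$ and use $\circ$ for the componentwise product. The $i$th column of $M$ is $M_i$, and $x^M=(x^{M_1},\dots,x^{M_m})$. Kernels are taken over $\CC$. A zero is \emph{nondegenerate} if the Jacobian matrix has full row rank there.

\section{Vertically parametrized systems}

Let $F$ be nondegenerate over $\GG$. By \cite[Thm.~3.7]{FHP}, the set $\Z_\GG$ has nonempty Euclidean interior, and all zeros of $F_\k$ in $(\CC^*)^n$ are nondegenerate for generic $\k$.

We first carry out the change of variables described in \cite[\S4]{FH}. Let $r=\rk(\Lambda)$, and let the columns of $U\in\ZZ^{n\times r}$ be a basis of $\Lambda$. Choose an index $j$ in each block, and define $B\in\ZZ^{r\times m}$ by $M_i=M_j+UB_i$ for all $i$ in that block. The \term{reduced system} is $G=C(\k\circ y^B)$. Each row of the reduced row echelon form of $C$ is supported in one block. Hence $F_\k(x)$ and $G_\k(x^U)$ generate the same Laurent ideal, and
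\[C\diag(w)M^\top=C\diag(w)B^\top U^\top\qquad\text{for }w\in\ker(C).\]
It follows that $G$ is nondegenerate and that $r\geq s$. If $r=s$, we write $\delta(G)$ for the number of zeros of $G_\k$ in $(\CC^*)^s$ for generic $\k$.

The homomorphism $\GG^n\to\GG^r$, $x\mapsto x^U$, has open image and is onto for $\GG=\RR_{>0}$ and $\GG=\CC^*$. Its kernel is $\Hom(\ZZ^n/\Lambda,\GG)$. Each nonempty fiber therefore consists of
\[\iota_\GG=\#\Hom(\Lambda^{\rm sat}/\Lambda,\GG)\]
cosets of $\T_A^\GG$, where $\Lambda^{\rm sat}$ is the saturation of $\Lambda$. We have $\iota_{\RR_{>0}}=1$ and $\iota_{\CC^*}=[\Lambda^{\rm sat}:\Lambda]$.

\begin{proposition}\label{prop:reduction}
For a vertical system $F$ that is nondegenerate over $\GG$, the following are equivalent:
\begin{enumerate}
\item[(i)] $F$ is binomial.
\item[(ii)] There are linearly independent $u_1,\dots,u_s\in\ZZ^n$ and $f_1,\dots,f_s\in\CC(\k)$ such that $x^{u_l}=f_l(\k)$ on $\VV_\GG(F_\k)$, for all $\k$ in a nonempty Euclidean open subset of $\GG^m$ contained in $\Z_\GG$.
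\item[(iii)] $\rk(\Lambda)=s$ and $\delta(G)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K=\CC(\k)$. The substitution $w=\k\circ x^M$ identifies $\CC[\k,x^\pm]/\langle F\rangle$ with the coordinate ring of $(\CC^*)^n\times\ker(C)$. So $F$ generates a prime ideal $\mathfrak p\subseteq\CC[\k,x^\pm]$. By nondegeneracy, it extends to a prime ideal $I\subseteq K[x^\pm]$ of dimension $n-s$. The same applies to $G$.

(iii) $\Rightarrow$ (i): We have $K[y^\pm]/\langle G\rangle=K$. Hence $\langle G\rangle$ is generated by binomials $y_l-f_l$ with $f_l\in K$, and we substitute $y=x^U$.

(i) $\Rightarrow$ (ii): The ideal $I$ has generators $x^u-f$ with $f\in K$. Since it has dimension $n-s$, their exponents contain $s$ independent vectors. These binomials vanish on $\VV_\GG(F_\k)$ for generic $\k$.

(ii) $\Rightarrow$ (iii): The equalities hold on a nonempty open subset of $\GG^n\times(\ker(C)\cap\GG^m)$, which is Zariski dense in $(\CC^*)^n\times\ker(C)$. Thus $x^{u_l}-f_l\in I$. The zero set $V$ of $I$ over $\overline K$ then lies in a coset of the group $H_0=\{x^{u_1}=\dots=x^{u_s}=1\}$. By dimension, $V$ is a union of components of this coset.

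The finite abelian group $H_0/H_0^\circ$ permutes the components of the coset simply transitively. Its elements are represented by complex points, so this action commutes with that of $\mathrm{Gal}(\overline K/K)$. The Galois group therefore acts through a subgroup $H/H_0^\circ$. As $I$ is prime, the components of $V$ form one Galois orbit, and hence $V$ is a coset of $H$.

For a complex point $h\in H$, the entries of $F_\k(h\circ x)$ vanish on $V$ and so belong to $\mathfrak p$. Setting $x=\mathbf 1$ gives $h^M\circ\ker(C)\subseteq\ker(C)$. The vectors of $\ker(C)$ supported on a given circuit form a line, so $h^M$ is constant on each circuit, and thus on each block. This means that $h^U=\mathbf 1$, so $x^U$ is constant on $V$. Therefore $G$ has exactly one zero over $\overline K$, which gives $r=s$ and $\delta(G)=1$.
\end{proof}

\section{Characterization of binomiality}\label{sec:criterion}

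In this section and the next, $G=C(\k\circ y^B)$ is any square vertical system with $J\neq0$, and $T=(\CC^*)^s$. A \emph{basis} is a basis $\beta\subseteq[m]$ of the column matroid of $C$. As in \cite{Checa}, we use the polytope
\[\Delta=\conv\Big\{\sum_{i\in\beta}B_i:\beta\text{ is a basis}\Big\}\subseteq\RR^s.\]

\begin{definition}\label{def:initial}
For $\nu\in\ZZ^s$, let $h=B^\top\nu$, and choose a basis $\beta$ that minimizes $\sum_{j\in\beta}h_j$. Row reduce $C$ so that the columns in $\beta$ form the identity matrix, and index the rows by $\beta$. We define
\[C^\nu(t)=\big(C_{ji}\,t^{h_i-h_j}\big)_{j\in\beta,\,i\in[m]}=C_0^\nu+tC_1^\nu+\cdots,\]
and call $C_0^\nu(\k\circ y^B)$ the \term{initial system} at $\nu$.
\end{definition}

No negative powers of $t$ occur, since $\beta\setminus\{j\}\cup\{i\}$ is a basis whenever $C_{ji}\neq0$.

\begin{lemma}\label{lem:facet}
The polytope $\Delta$ has dimension $s$, and every essential vector is an inner facet normal of $\Delta$.
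\end{lemma}

\begin{proof}
For $w\in\ker(C_0^\nu)$, the $j$th row of $C_0^\nu\diag(w)B^\top$ is $\sum_i(C_0^\nu)_{ji}w_i(B_i-B_j)^\top$. If $(C_0^\nu)_{ji}\neq0$, then $\beta\setminus\{j\}\cup\{i\}$ also has minimal weight, so $B_i-B_j$ is parallel to the face of $\Delta$ on which $\nu$ is minimal. The rank of the matrix is therefore at most the dimension of this face. Apply this to $\nu=0$ and to $\nu\in\E$.
\end{proof}

Let $\I=\{(y,\k)\in T\times\CC^m:G_\k(y)=0\}$. The map $(y,\k)\mapsto(y,w)$ with $w=\k\circ y^B$ is an isomorphism $\I\to T\times\ker(C)$, through which we view $J$ and the $J_j$ as functions on $\I$. Choose a smooth complete fan that refines the normal fan of $\Delta$, and let $Z\supseteq T$ be its toric variety \cite{CLS}. Let $X$ be the closure of $\I$ in $Z\times\CC^m$, and let
\[\Phi\colon X\to\CC^m\]
be the projection. It is proper and surjective of degree $\delta(G)$.

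For each cone $\sigma$ of the fan, there is one basis $\beta$ that has minimal weight for all $\nu\in\sigma$. After row reduction with respect to $\beta$, the equations of $\I$ become
\[\k_j+\sum_{i\notin\beta}C_{ji}\,y^{B_i-B_j}\k_i=0,\qquad j\in\beta.\]
They are regular on the affine chart $Z_\sigma$, and they define a graph over $Z_\sigma\times\CC^{m-s}$. Hence $X$ is a vector bundle over $Z$, and it is smooth and irreducible of dimension $m$. The complement $X\setminus\I$ is a union of prime divisors $E_\nu$, one for each primitive ray generator $\nu$ of the fan. By Lemma~\ref{lem:facet}, all essential vectors occur among these. Let $D_j\subseteq X$ be the closure of the prime divisor $\{J_j=0\}\subseteq\I$. We say that a prime divisor is \term{contracted} if its image under $\Phi$ has codimension at least two.

\begin{lemma}\label{lem:local}
Let $\nu$ be a primitive ray generator of the fan.
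\begin{enumerate}
\item[(i)] The critical locus of $\Phi$ on $\I$ is $\{J=0\}$. All $D_j$ are contracted if and only if \eqref{eq:int} holds.
\item[(ii)] The divisor $E_\nu$ is contracted if and only if $\nu\notin\E$.
\item[(iii)] The divisor $E_\nu$ is not contained in the critical locus if and only if the equality in \eqref{eq:bdry} holds for $\nu$. In that case, $\ord_{E_\nu}(J)=1+\min_\Delta\langle\nu,\cdot\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
A prime divisor is contracted if and only if, at a general point, its tangent space meets $\ker(d\Phi)$ nontrivially.

(i) A tangent vector with $\dot\k=0$ and $\dot y=a\circ y$ has $\dot w=\diag(w)B^\top a$. It is tangent to $\I$ if and only if $C\dot w=0$, which gives the first claim. At a general point of $D_j$, it is tangent to $D_j$ if and only if also $\nabla g(w)\dot w=0$. As the inequality in \eqref{eq:int} is a closed condition on $w$, the second claim follows.

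(ii) and (iii): Complete $\nu$ to a unimodular matrix $[\,\nu\mid W\,]$, and let $T'\subseteq T$ be the subtorus defined by the columns of $W$. Write $y=t^\nu\circ z$ with $z\in T'$, and put $v=\k\circ z^B$. Over the chart $\CC\times T'$ of the ray, $X$ is given by $C^\nu(t)v=0$, and $E_\nu$ by $t=0$. Thus $\ker(d\Phi)$ is the kernel of
\[H=\big[\,\tfrac{dC^\nu}{dt}(t)\,v\ \big|\ C^\nu(t)\diag(v)B^\top W\,\big],\]
where the first column corresponds to $t$ and the others to the directions in $T'$. Since $C^\nu(t)v=0$, we have
\begin{equation}\label{eq:euler}
C^\nu(t)\diag(v)B^\top\nu=\Big(\sum_iC_{ji}t^{h_i-h_j}(h_i-h_j)v_i\Big)_{j\in\beta}=t\,\tfrac{dC^\nu}{dt}(t)\,v.
\end{equation}
At $t=0$, it follows that $C_0^\nu\diag(v)B^\top$ has the same column space as the last $s-1$ columns of $H$. This gives (ii) and the first claim in (iii). Finally, $w=t^h\circ v$, so $C\diag(w)$ is obtained from $C^\nu(t)\diag(v)$ by multiplying the $j$th row by $t^{h_j}$. By \eqref{eq:euler}, $J(w)$ is a nonzero constant times $t^{1+\sum_{j\in\beta}h_j}\det(H)$, which gives the order of vanishing.
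\end{proof}

In particular, neither $\E$ nor \eqref{eq:bdry} depends on the choice of $\beta$. We will use Zariski's main theorem in the following form: a proper birational morphism onto a normal variety has connected fibers, and it is an isomorphism over the open set of points with finite fiber.

\begin{theorem}\label{thm:criterion}
We have $\delta(G)=1$ if and only if \eqref{eq:int} and \eqref{eq:bdry} hold.
\end{theorem}

\begin{proof}
The critical locus of $\Phi$ is locally the zero set of a determinant, so it is a union of prime divisors. These are the $D_j$ and some of the $E_\nu$. By Lemma~\ref{lem:local}, the two conditions say exactly that all of them are contracted.

If so, the critical values form a closed subvariety of codimension at least two, whose complement in $\CC^m$ is simply connected. Over this complement, $\Phi$ is a proper local homeomorphism and hence a covering. Its total space is connected, being Zariski open in $X$. So $\delta(G)=1$.

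Conversely, let $\delta(G)=1$. The points with infinite fiber form a set of dimension at most $m-2$, because their preimage has dimension at most $m-1$. By Zariski's main theorem, this set contains all critical values.
\end{proof}

Together with Proposition~\ref{prop:reduction}, this proves Theorem~\ref{thmA}(i). Neither condition can be dropped.

\begin{example}\label{ex:independent}
The polynomial $\k_1+\k_2y_1-\k_3y_1^2$ is toric over $\RR_{>0}$. It satisfies \eqref{eq:bdry}, as $C_1^\nu w=\pm w_2$ for $\nu=\pm1$. Here $g=J=w_2-2w_3$, and the second entry of the matrix in \eqref{eq:int} is $w_2-4w_3$, so \eqref{eq:int} fails. Now consider
\[G=\big(\k_1+\k_2y_1-\k_3y_1^2,\ \ \k_2y_1-2\k_3y_1^2+\k_4y_2\big).\]
On $\ker(C)$ we have $J=-w_4^2$, and \eqref{eq:int} holds with $g=w_4$. For $\nu=(0,1)$, the matrix in \eqref{eq:bdry} is row equivalent to $\left[\begin{smallmatrix}0&0&0\\ w_4&-2w_3&0\end{smallmatrix}\right]$. Thus $\nu$ is essential and \eqref{eq:bdry} fails.
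\end{example}

\section{The monomial parametrization}\label{sec:formula}

For $\nu\in\E$, the image $\Phi(E_\nu)$ is the closure of the set of $\k\in\CC^m$ for which the initial system at $\nu$ has a zero in $T$. It is an irreducible hypersurface and a cone. Let $R_\nu$ be its irreducible homogeneous equation, that is, the resultant of the initial system (cf.\ \cite{ChKa}). We put
\[\Omega=\{\k\in\CC^m:R_\nu(\k)\neq0\text{ for all }\nu\in\E\},\qquad \I^\circ=\{J\neq0\}\subseteq\I.\]

\begin{theorem}\label{thm:formula}
Suppose that $\delta(G)=1$. Then $\Phi^{-1}(\Omega)=\I^\circ$, the map $\I^\circ\to\Omega$ is an isomorphism, and $\#\E=s+k$. After rescaling the $R_\nu$, the following identities hold on $\I^\circ$, for some $a_\nu\in\ZZ^s$ and $q_{\nu j}\in\ZZ_{\geq0}$:
\begin{equation}\label{eq:units}
R_\nu(\k)=y^{a_\nu}\prod_{j=1}^kJ_j(w)^{q_{\nu j}},\qquad y_l=\prod_{\nu\in\E}R_\nu(\k)^{\nu_l},\qquad J_j(w)=\prod_{\nu\in\E}R_\nu(\k)^{\ord_{E_\nu}(J_j)}.
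\end{equation}
\end{theorem}

\begin{proof}
Each point of $\I^\circ$ is isolated in its fiber. By Zariski's main theorem it is the whole fiber, and $\Phi$ maps $\I^\circ$ isomorphically onto an open subset of $\CC^m$. This open set is affine, so its complement has pure codimension one. The complement is the union of the images of the $D_j$ and the $E_\nu$. By Theorem~\ref{thm:criterion} and Lemma~\ref{lem:local}, the only hypersurfaces among these images are the $\{R_\nu=0\}$ with $\nu\in\E$. Hence $\Phi(\I^\circ)=\Omega$. Moreover, $\Phi$ is an isomorphism over the general point of each of these hypersurfaces. They are therefore pairwise distinct, and the order of vanishing along $\{R_\nu=0\}$ equals $\ord_{E_\nu}$.

We now compute the group of invertible regular functions, modulo constants, in two ways. On $\Omega$ it is free with basis $(R_\nu)_{\nu\in\E}$. On $\I^\circ\cong T\times(\ker(C)\setminus\{J=0\})$ it is free with basis $y_1,\dots,y_s,J_1,\dots,J_k$. Thus $\#\E=s+k$, and we can scale $R_\nu$ so that the first identity holds with integer exponents. Setting $y=\mathbf 1$ shows that $R_\nu$ restricts to $\prod_jJ_j^{q_{\nu j}}$ on $\ker(C)$, so $q_{\nu j}\geq0$. Since $\ord_{E_\nu}(y_l)=\nu_l$, the other two identities hold up to constants. These constants are $1$, because the right-hand sides are monomials in $y$ and the $J_j$ with coefficient $1$.
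\end{proof}

The resulting bounds $s+1\leq\#\E\leq2s$ are sharp. The lower one is attained by $s$ generic affine linear equations, and the upper one by the system $(\k_{2l-1}y_l-\k_{2l})_{l\in[s]}$.

\begin{example}\label{ex:run2}
In Example~\ref{ex:run}, we have on $\ker(C)$ that
\[J=\det\begin{bmatrix}w_1&w_2&-w_3\\ Nw_2&0&-w_6\\ -Nw_3&w_6&0\end{bmatrix}=w_1w_6^2.\]
So there are $3+2$ polynomials $R_\nu$. They are $\k_1$, $\k_6$, $P$ and the numerators of $x_2$ and $x_3$. On $\ker(C)$, the polynomial $P$ restricts to $w_1w_6$, and both numerators restrict to $w_1^Nw_6^{N+1}$.
\end{example}

A real zero can in general be isolated among the real zeros while lying on a complex curve of zeros. The next result rules this out.

\begin{proposition}\label{prop:isolated}
Suppose that $\delta(G)=1$ and that $C$ has entries in $\mathbb F\in\{\RR,\CC\}$. Let $\k^*\in\mathbb F^m$, and let $y^*$ be an isolated point of the zero set of $G_{\k^*}$ in $(\mathbb F^*)^s$. Then $y^*$ is nondegenerate. In particular, $\k^*\in\Omega$ and $y^*$ is the only zero of $G_{\k^*}$ in $T$.
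\end{proposition}

\begin{proof}
Choose a closed ball $\mathcal B\subseteq(\mathbb F^*)^s$ around $y^*$ that contains no other zero. For $\k$ in a small ball $\mathcal N\subseteq\mathbb F^m$ around $\k^*$, the map $G_\k$ has no zero on $\partial\mathcal B$, so its Brouwer degree on $\mathcal B$ is constant. Take $w\in\ker(C)\cap\mathbb F^m$ close to $w^*=\k^*\circ(y^*)^B$ with $J(w)\neq0$. For $\k=w\circ(y^*)^{-B}\in\mathcal N$, the point $y^*$ is a nondegenerate zero, and it is the only zero by Theorem~\ref{thm:formula}. The degree is therefore $\pm1$. Consequently, for every $\k\in\mathcal N\cap\Omega$, the unique zero $y(\k)$ lies in $\mathcal B$.

For $v$ in a dense subset of $\mathbb F^m$, the line $\k^*+tv$ meets $\Omega$. Then $y(\k^*+tv)$ is a rational function of $t$ that is bounded near $0$. It is thus regular at $0$, where its value is a zero of $G_{\k^*}$ in $\mathcal B$, namely $y^*$. Differentiating $G_{\k^*+tv}(y(\k^*+tv))=0$ at $t=0$ shows that $C(v\circ(y^*)^B)$ lies in the column space of $C\diag(w^*)B^\top$. These vectors span $\mathbb F^s$, so $J(w^*)\neq0$.
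\end{proof}

\section{Toric systems}\label{sec:toric}

We return to $F$ and its reduced system $G$. For binomial systems, we show that the sufficient condition for being locally toric in \cite[\S5]{FH} is also necessary, and that it determines the number of cosets.

\begin{theorem}\label{thm:all}
Let $F$ be binomial and nondegenerate over $\GG$.
\begin{enumerate}
\item[(i)] For $\k\in\Omega$, the ideal $\langle F_\k\rangle$ is generated by the binomials in Theorem~\ref{thmA}(ii). For $\k\in\Z_\GG\setminus\Omega$, the set $\VV_\GG(F_\k)$ has infinitely many cosets.
\item[(ii)] $F$ is locally toric over $\GG$ if and only if $J$ has no zero in $\ker(C)\cap\GG^m$. In that case, there are exactly $\iota_\GG$ cosets for every $\k\in\Z_\GG$.
\item[(iii)] If $\GG=\RR_{>0}$ and the conditions in (ii) hold, then the $R_\nu$ can be chosen real and such that $\Z_\GG=\{\k\in\RR^m_{>0}:R_\nu(\k)>0\text{ for all }\nu\in\E\}$.
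\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $\k\in\Omega$, the system $G_\k$ has a single zero, which is nondegenerate and given by \eqref{eq:units}. So $\langle G_\k\rangle$ is the maximal ideal of that point, and we substitute $y=x^U$. If $\k\notin\Omega$ and $x\in\VV_\GG(F_\k)$, then $x^U$ is not isolated in $\VV_\GG(G_\k)$ by Proposition~\ref{prop:isolated}. As the image of $x\mapsto x^U$ is open, $\VV_\GG(F_\k)$ contains infinitely many fibers of this map.

(ii) If $J(w)=0$ for some $w\in\ker(C)\cap\GG^m$, then $\mathbf 1$ is a degenerate zero for $\k=w$, and hence $\k\in\Z_\GG\setminus\Omega$. If there is no such $w$, then $(x^U,\k)\in\I^\circ$ for all $\k\in\GG^m$ and $x\in\VV_\GG(F_\k)$. Each nonempty zero set is then a single fiber of $x\mapsto x^U$.

(iii) The hypersurfaces $\Phi(E_\nu)$ are stable under complex conjugation, so each $R_\nu$ is real up to a scalar. By the last identity in \eqref{eq:units} with $y=\mathbf 1$, so is each $J_j$. Scale the $J_j$ to be positive on the convex set $\ker(C)\cap\RR^m_{>0}$, and then scale the $R_\nu$ as in Theorem~\ref{thm:formula}, which makes them real. The first identity in \eqref{eq:units} gives one inclusion, and the second gives the other.
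\end{proof}

This completes the proof of parts (ii) and (iii) of Theorem~\ref{thmA}. Over $\CC^*$, we do not need to assume binomiality.

\begin{theorem}\label{thm:complex}
A nondegenerate vertical system $F$ is toric over $\CC^*$ if and only if $\Lambda$ is saturated of rank $s$, condition \eqref{eq:bdry} holds, and $J$ agrees on $\ker(C)$ with a scalar multiple of a monomial. This property depends only on $M$ and the column matroid of $C$.
\end{theorem}

\begin{proof}
Let $F$ be toric over $\CC^*$. Then $\rk(\Lambda)=s$, and the generic number of cosets is $\delta(G)\,\iota_{\CC^*}=1$. So $\Lambda$ is saturated, $F$ is binomial and \eqref{eq:bdry} holds. By Theorem~\ref{thm:all}(ii) and the Nullstellensatz, $J$ divides a power of $w_1\cdots w_m$ in the coordinate ring of $\ker(C)$. It is therefore a monomial up to a scalar.

Conversely, suppose that the three conditions hold. Each $D_j$ is given on $\I$ by an equation $w_i=0$. At its points in $\I$, the kernel of $d\Phi$ is nonzero, and its elements satisfy $\dot w_i=w_i\langle B_i,a\rangle=0$. Hence $D_j$ is contracted, and \eqref{eq:int} holds. Theorems~\ref{thm:criterion} and~\ref{thm:all}(ii) now show that $F$ is toric.

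For the last claim, fix $M$. The matroid determines $\Lambda$ and $B$. When $\rk(\Lambda)=s$, it also determines $\delta(G)$. Indeed, by \cite[Thm.~A]{Root}, $\delta(G)$ is the degree of $y\mapsto y^B$ times the tropical intersection number of $\row(B)$ and $\Trop(\ker(C))$, and a tropical linear space depends only on its matroid \cite[Ch.~4]{MS}. It remains to show that, when $\delta(G)=1$, the matroid determines whether $J$ is a monomial.

For any matrix $C'$ with $m$ columns, the maximal rank of $C'\diag(w)B^\top$ on $\ker(C')$ depends only on the matroid of $C'$ (cf.\ \cite[Thm.~B]{ChKa}). To see this, note that adding $\dim\ker(C')$ to this rank gives the dimension of the image of $T\times\ker(C')$ under $(y,w)\mapsto w\circ y^{-B}$. After the coordinates that vanish on $\ker(C')$ are discarded, this is the dimension of $\Trop(\ker(C'))+\row(B)$, because tropicalization commutes with monomial maps and preserves dimension \cite[Ch.~3]{MS}.

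The bases of $C_0^\nu$ are the bases of $C$ of minimal weight, so the matroid determines $\E$. By Theorem~\ref{thm:formula}, it determines $k=\#\E-s$. Next, $w_i$ divides $J$ if and only if the maximal rank drops below $s$ when the $i$th columns of $C$ and $B$ are deleted. The matroid determines this, and also which $w_i$ are proportional on $\ker(C)$. It thus determines how many of the $J_j$ are proportional to coordinates, and $J$ is a monomial up to a scalar exactly when this number is $k$.
\end{proof}

The condition on $J$ alone is not a matroid invariant. In the second system of Example~\ref{ex:independent}, replacing the coefficient $2$ by $3$ keeps the matroid, but $J=(w_2-2w_3)w_4$ is then no longer a monomial.

\begin{example}\label{ex:mv}
By Example~\ref{ex:run2}, the running example is toric over all three groups, and it has a positive zero for $\k\in\RR^6_{>0}$ if and only if $\k_3P^N>\k_5\k_1^N\k_6^N$.

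Mixed volumes do not detect this. Divide the first coordinate of the exponent vectors by $N$ and let $N\to\infty$. They tend to the vertices of an octahedron. The row space of $C$ is the cut space of the complete graph $K_4$, and its seven minimal supports become four triangles and three parallelograms in pairwise nonparallel planes. For any basis of $\row(C)$, each of the three limiting Newton polytopes contains one of these polygons. Together they contain all six vertices, so they do not lie in parallel planes, and their mixed volume is positive. There are only finitely many possible supports. Hence the smallest mixed volume of a system row equivalent to $F$ tends to infinity with $N$.
\end{example}

\section{Reaction-network-theoretic perspectives on binomiality}\label{sec:crn}

A reversible network consists of pairs of reactions $p_e\rightleftharpoons p_e+c_e$ between complexes in $\ZZ^n_{\geq0}$, with $c_e\neq0$. Under mass-action kinetics, its steady state system is
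\begin{equation}\label{eq:rev}
\sum_ec_e\,\big(\k_ex^{p_e}-\k_e'x^{p_e+c_e}\big),
\end{equation}
written in a basis of the $s$-dimensional span of the reaction vectors $c_e$. Its blocks are the connected components of the matroid of the $c_e$, and $\Lambda$ is generated by $P_1,\dots,P_\theta$. The deficiency is the number of complexes minus the number of connected components of the reaction graph minus $s$, and it is nonnegative.

The kernel of the coefficient matrix contains all vectors that take the same value $w_e$ on the two reactions of each pair. On these vectors, the Jacobian matrix is $-K(w)$, where
\[K(w)=\sum_ew_e\,c_ec_e^\top.\]
As $K(\mathbf 1)$ has rank $s$, the system is nondegenerate over $\RR_{>0}$. If $\rk(\Lambda)=s$, we use one basis of $\Lambda$ for both the exponents and the equations. The reduced system then has the form \eqref{eq:rev} with $p_e,c_e\in\ZZ^s$.

\subsection{Networks with one block}

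\begin{lemma}\label{lem:kirchhoff}
Let the nonzero vectors $c_e$ span $\RR^s$ and have a connected matroid. Then $\det(K)$ is irreducible. Moreover, for any nonzero $a,b\in\RR^s$, there is a set $I$ of $s-1$ indices such that the linear form $\lambda_I=\det(c_I,\cdot)$ vanishes at neither $a$ nor $b$.
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula, $\det(K)=\sum_\beta\det(c_\beta)^2\prod_{e\in\beta}w_e$. Two nonconstant factors would involve disjoint sets of variables and would disconnect the matroid.

Likewise, $\adj(K)=\sum_I\lambda_I\lambda_I^\top\prod_{e\in I}w_e$. If the second claim fails, then $a^\top\adj(K)b=0$. Where $\det(K)=0$, the symmetric matrix $\adj(K)$ has rank at most one, so
\[(a^\top\adj(K)a)(b^\top\adj(K)b)=(a^\top\adj(K)b)^2=0.\]
Thus $\det(K)$ divides one of the two factors on the left. This is impossible, since they have degree $s-1$ and are positive at $w=\mathbf 1$.
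\end{proof}

\begin{proposition}\label{prop:oneblock}
Let $G$ be a square system of the form \eqref{eq:rev}, where the $c_e$ span $\RR^s$ and have a connected matroid. If $\delta(G)=1$, then there are exactly $s+1$ distinct complexes.
\end{proposition}

\begin{proof}
The homogeneous polynomial $J$ restricts to $\pm\det(K)$ on a linear subspace, so it is irreducible. By Theorem~\ref{thm:formula} with $J_1=J$, there are $s+1$ essential vectors, they span $\RR^s$, and $R_\nu$ restricts to $J^{q_\nu}$ on $\ker(C)$. Here $q_\nu\geq1$, as $R_\nu$ is homogeneous of positive degree. Comparing exponents of $J$ in \eqref{eq:units} and using Lemma~\ref{lem:local}(iii), we get
\begin{equation}\label{eq:balance}
\sum_{\nu\in\E}q_\nu\,\nu=0,\qquad\sum_{\nu\in\E}q_\nu\big(1+\min\nolimits_\Delta\langle\nu,\cdot\rangle\big)=1.
\end{equation}
In particular, any $s$ essential vectors are linearly independent. For each pair $e$, put
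\[\mu_\nu(e)=\min\{\langle\nu,p_e\rangle,\langle\nu,p_e+c_e\rangle\},\qquad d_e=-\sum_\nu q_\nu\,\mu_\nu(e).\]
The first equation in \eqref{eq:balance} gives
\begin{equation}\label{eq:de}
d_e=\sum_\nu q_\nu\max\{0,-\langle\nu,c_e\rangle\}=\sum_\nu q_\nu\max\{0,\langle\nu,c_e\rangle\}.
\end{equation}

Let $\beta$ be a basis of the matroid of the $c_e$. Choosing one reaction from each pair in $\beta$ gives a point of $\Delta$. Hence $\varepsilon_\nu=\sum_{e\in\beta}\mu_\nu(e)-\min_\Delta\langle\nu,\cdot\rangle$ is a nonnegative integer. Choose $\nu^0\in\E$ with $q_{\nu^0}$ minimal. The matrix $(\langle\nu,c_e\rangle)_{\nu\neq\nu^0,\,e\in\beta}$ is invertible, so there is a bijection $e\mapsto\nu^e$ from $\beta$ to $\E\setminus\{\nu^0\}$ with $\langle\nu^e,c_e\rangle\neq0$. The second equation in \eqref{eq:balance} now reads
\[q_{\nu^0}-1=\sum_{e\in\beta}(d_e-q_{\nu^e})+\sum_\nu q_\nu\,\varepsilon_\nu.\]
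By \eqref{eq:de}, each term on the right is a nonnegative integer combination of the $q_\nu$. The left side is smaller than every $q_\nu$, so all terms vanish. That is,
\[q_{\nu^0}=1,\qquad d_e=q_{\nu^e}\ \text{ for }e\in\beta,\qquad\varepsilon_\nu=0\ \text{ for }\nu\in\E.\]

This holds for every $\beta$, so $\sum_{e\in\beta}\mu_\nu(e)$ does not depend on $\beta$. In a connected matroid, any two elements can be exchanged for each other in some basis. Hence $\mu_\nu(e)=\mu_\nu$ and $d_e=d$ do not depend on $e$, and $q_\nu=d$ for $\nu\neq\nu^0$. Then $\nu^0=-d\sum_{\nu\neq\nu^0}\nu$. As $\nu^0$ is primitive, $d=1$, and all $q_\nu$ equal $1$.

For each complex $p$, the $s+1$ integers $\langle\nu,p\rangle-\mu_\nu$ are nonnegative, have sum $d=1$, and determine $p$. So there are at most $s+1$ complexes. There are at least $s+1$, since their differences span $\RR^s$.
\end{proof}

\subsection{Cascades}

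\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\Lambda_i$ be the lattice generated by the reaction vectors of the $i$th block. Condition (a) says that $\Lambda=\Lambda_1\oplus\dots\oplus\Lambda_\theta$. When it holds, we group the variables and equations of the reduced system accordingly, as $y=(y^{(1)},\dots,y^{(\theta)})$ and $G=(G^{(1)},\dots,G^{(\theta)})$.

Assume (a)--(c). The set $\pi_i(P_i)$ generates $\Lambda_i$, so by (b) its nonzero elements form a basis. In the corresponding coordinates, $G^{(i)}$ is affine linear in $y^{(i)}$, and by (c) its coefficients involve only $\k$ and $y^{(1)},\dots,y^{(i-1)}$. Such a system has at most one nondegenerate zero. Thus $\delta(G)=1$, and the system is binomial.

Conversely, assume that the system is binomial. By Propositions~\ref{prop:reduction} and~\ref{prop:isolated}, we have $\rk(\Lambda)=s$, and
\begin{equation}\label{eq:atmostone}
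G_\k\text{ has at most one isolated zero in $T$, for every }\k\in\CC^m.
\end{equation}

\smallskip\noindent\emph{Condition (a).} Let $\beta$ be a basis of the matroid of the $c_e$. Set the rate constants of the pairs in $\beta$ to $1$ and all others to $0$. The equations become $y^{c_e}=1$ for $e\in\beta$, and the number of zeros is the index in $\Lambda$ of the lattice generated by these $c_e$. By \eqref{eq:atmostone}, they form a basis of $\Lambda$. This gives (a).

\smallskip\noindent\emph{Condition (b).} Making the same choice of rate constants in the $j$th block only turns $G^{(j)}=0$ into $y^{(j)}=\mathbf 1$. We call this \emph{freezing} the block. Freezing all blocks but the $i$th leaves a system of the form \eqref{eq:rev} with complexes $\pi_i(P_i)$. Its generic root count is one by \eqref{eq:atmostone}, so Proposition~\ref{prop:oneblock} gives (b).

\smallskip\noindent\emph{Condition (c).} Draw an arrow $i\to j$ if $i\neq j$ and $\pi_j(P_i)\neq\{0\}$. If (c) fails, there is a shortest directed cycle, say $1\to2\to\dots\to\ell\to1$ with $\ell\geq2$. We read indices modulo $\ell$ and freeze all other blocks. Then $G^{(i)}$ involves only $y^{(i)}$ and $y^{(i+1)}$.

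For $e$ in the $i$th block, put $\sigma_e=\pi_{i+1}(p_e)$. These vectors are not all equal, so they are not constant on some circuit of the block. If $\sum_e\phi_ec_e=0$ is the relation of that circuit, then the tensor
\[Q_i=\sum_e\phi_e\,c_e\otimes\sigma_e\in S_i\otimes S_{i+1}\]
is nonzero. We claim that there are linear forms $\lambda_i=\lambda_{I_i}$ on $S_i$, as in Lemma~\ref{lem:kirchhoff}, with $Q_i(\lambda_i,\lambda_{i+1})\neq0$ for all $i$. Choose them in the order $i=1,\dots,\ell$, keeping the partial evaluations of $Q_{i-1}$ and $Q_i$ nonzero. At each step, it suffices that $\lambda_i$ does not vanish at two given nonzero vectors, so the lemma applies. It follows that $\lambda_{i+1}(\sigma_e)$ is not constant on the set of $e$ in the $i$th block with $\lambda_i(c_e)\neq0$.

Give both reactions of each pair in $I_1\cup\dots\cup I_\ell$ the rate constant $1/\epsilon$. Extend $(c_f)_{f\in I_i}$ by one reaction vector to a basis of $\Lambda_i$, and write $G^{(i)}$ in this basis. The equations become
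\[y^{p_f}(1-y^{c_f})+\epsilon\,(\cdots)=0\quad(f\in I_i),\qquad\lambda_i(G^{(i)})=0,\]
where neither the omitted terms nor the last equation involve $\epsilon$. At $\epsilon=0$, the first equations say that $y^u=z_i^{\lambda_i(u)}$ for $u\in\Lambda_i$, with a single coordinate $z_i\in\CC^*$. The last equation then becomes a Laurent polynomial in $z_i$ and $z_{i+1}$, and these $\ell$ polynomials have independent coefficients.

By (b), the pairs in $I_i$ form a forest with two components on the vertex set $\pi_i(P_i)$. So $\lambda_i$ takes two consecutive values on this set, and each pair with $\lambda_i(c_e)\neq0$ contributes both. The Newton polygon of the $i$th polynomial is therefore a rectangle, of width $1$ in $z_i$ and of width $b_i\geq1$ in $z_{i+1}$. The mixed volume of these rectangles is $1+b_1\cdots b_\ell\geq2$. By Bernstein's theorem \cite{Ber}, there are at least two nondegenerate zeros for generic coefficients. They persist for small $\epsilon\neq0$, which contradicts \eqref{eq:atmostone}.

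\smallskip
Finally, suppose that there is only one block. If (a) and (b) hold, then there are $s+1$ complexes, so the deficiency is zero. Conversely, if the deficiency is zero, the matroid of the $c_e$ is that of the reaction graph. The graph is then connected and has $s+1$ vertices, which gives (a)--(c).
\end{proof}

\end{document}
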